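\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\ta}{\tilde\tau}
\newcommand{\tro}{\tilde\rho}

\title{Constant scalar invariant solutions of massive gravity theories:\\ rigidity and complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Synopsis}
\medskip

We complete the classification of the constant scalar invariant (CSI) solutions of new and general massive gravity, for all couplings, and we derive it from much weaker assumptions than CSI. An algebraically special solution is CSI as soon as its scalar curvature is constant. It is then one of three homogeneous geometries, or a Kundt metric obtained from two linear ordinary differential equations with constant coefficients. A solution of type $I$ is locally homogeneous as soon as four specified scalars are constant. The classification contains inhomogeneous solutions with non-vanishing invariants. It also gives all type $D$ solutions of constant scalar curvature, which are not all biaxially squashed.

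\section{Introduction}

Gravitons propagate in three dimensions once higher derivative terms are added to the Einstein--Hilbert action. A Chern--Simons term gives topologically massive gravity (TMG) \cite{DJT}. A particular quadratic curvature term gives new massive gravity (NMG), and the two together give general massive gravity (GMG) \cite{BHT}.

The algebraically special solutions of TMG are well understood. Chow, Pope and Sezgin proved that those of type $D$ are biaxially squashed \cite{CPS1} and determined the Kundt solutions \cite{CPS2}. Nurowski and Taghavi-Chabert showed that an algebraically special solution is Kundt or has a shear-free congruence of timelike geodesics \cite{NT}. For NMG, Chakhad studied the Kundt solutions, including the CSI ones \cite{Ch} (see \cite{KK} for sources), and Ahmedov and Aliev studied types $N$ and $D$ \cite{AAN,AAD}. Homogeneous vacua of NMG and GMG were examined in \cite{BS}.

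Siampos and Spindel \cite{SS} solved all three theories on locally homogeneous spacetimes and on spacetimes with vanishing scalar invariants (VSI). They also asked whether the type $D$ solutions of NMG and GMG are biaxially squashed. Their two classes are the building blocks of CSI geometries \cite{CHP}, but do not exhaust them: inhomogeneous CSI metrics with non-vanishing invariants are left out.

Our purpose is to obtain all CSI solutions, and to show that the field equations force the CSI property once very few scalars are constant. Let $S$ be the traceless Ricci tensor and $C$ the Cotton--York tensor. Types refer to $S$, in the notation of \cite{CPS1}.

\medskip\noindent{\bf Theorem.} {\it Let $g$ be a smooth solution of NMG or GMG on a connected manifold.
\begin{itemize}
\item[(a)] If $R$ is constant and $S$ is nowhere of type $I$, then $g$ is CSI. Near every point of an open dense set it is a Kundt metric \eqref{kundt} obeying \eqref{chi} and \eqref{Y}, or one of the homogeneous geometries \eqref{Dt}, \eqref{Dx}, \eqref{II}. Conversely, all these metrics are solutions, with the stated relations between their parameters and the couplings.
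\item[(b)] If $S$ is of type $I$ and $R$, $\tr S^3$, $\tr SC$, $\tr S^2C$ are constant, then $g$ is locally homogeneous.
\end{itemize}
Hence a solution is CSI if and only if these four scalars are constant. A solution of TMG is CSI if and only if $\tr S^2$ and $\tr S^3$ are constant.}

\medskip
The homogeneous geometries that occur belong to the class solved in \cite{SS}, and the Kundt metrics with $1/\mu=0$ belong to the class studied in \cite{Ch}. To our knowledge the new results are the two rigidity statements, which assume neither a symmetry nor the Kundt form, and the integration of the GMG equations on all CSI Kundt metrics.

Section \ref{sec:th} recalls the field equations and section \ref{sec:fr} sets up frames adapted to $S$. Section \ref{sec:sol} analyses the equations type by type. Section \ref{sec:K} integrates the Kundt case and lists the type $D$ solutions.

\section{Massive gravity theories}\label{sec:th}

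This section puts the field equations in the form used below. With the conventions of \cite{SS}, the GMG equations are
\begin{align}
&R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}+\frac1\mu C_{\mu\nu}-\frac1{2\xi}K_{\mu\nu}=0,\label{GMG}\\
&K_{\mu\nu}=2\Box R_{\mu\nu}-\tfrac12\nabla_\mu\nabla_\nu R+\tfrac92RR_{\mu\nu}-8R_\mu{}^\rho R_{\nu\rho}
+g_{\mu\nu}\big(3R_{\rho\sigma}R^{\rho\sigma}-\tfrac12\Box R-\tfrac{13}8R^2\big).\nonumber
\end{align}
NMG is the case $1/\mu=0$ and TMG is the case $1/\xi=0$.

Following \cite{AAop}, we use the operator $(DT)_{\mu\nu}=\varepsilon_{\mu\rho\sigma}\nabla^\rho T^\sigma{}_\nu$, where $\varepsilon$ is the volume form. If $T$ is symmetric and traceless, $DT$ is symmetric exactly when $T$ is divergence-free.

Let $R=6\lambda$ be constant. Then $S$ is divergence-free and $C=DS$. Write $(\ )_0$ for the traceless part. Commuting derivatives, and using the definition of $K$, we have
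\begin{equation}\label{box}
D^2S=\Box S-3(S^2)_0-3\lambda S,\qquad (K)_0=2\Box S-8(S^2)_0-5\lambda S .
\end{equation}
For finite $\xi$, Eq.~\eqref{GMG} is therefore equivalent to
\begin{align}
\tr S^2&=\tfrac32\lambda^2+6\xi(\Lambda-\lambda),\label{trace}\\
DC&=\kappa\,C+M\,S+(S^2)_0,\qquad \kappa:=\xi/\mu,\quad M:=\xi-\lambda/2 .\label{field}
\end{align}
In particular $\tr S^2$ is constant. The eigenvalues of $S$ are then constant if two of them coincide, or if $\tr S^3$ is constant. For TMG the equations are $\lambda=\Lambda$ and $C=-\mu S$.

\section{Adapted frames}\label{sec:fr}

Here we collect the geometrical identities that we need, for $S$ with constant eigenvalues. We work on open sets where its Segre type does not change, and where each function whose vanishing distinguishes two cases is identically zero or nowhere zero. The union of these sets is dense.

\subsection{Null frames}

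We use a null triad formalism of the kind developed in \cite{HMP,MW,NT}. Let $k\cdot l=-1$, $m\cdot m=1$, all other products being zero, and $\varepsilon(k,l,m)=1$. The connection is
\[
\nabla k=a\otimes k+b\otimes m,\qquad \nabla l=-a\otimes l+c\otimes m,\qquad \nabla m=b\otimes l+c\otimes k .
\]
The values of the one-forms $a$, $b$, $c$ on $(k,l,m)$ are denoted by $(a_0,a_1,a_2)$, $(\sigma,\tau,\rho)$, $(\ta,\ts,\tro)$. Thus $k$ is geodesic when $\sigma=0$, and Kundt when $\sigma=\rho=0$. The brackets are
\begin{equation}\label{br}
\begin{gathered}
{}[k,l]=-a_1k-a_0l+(\ta-\tau)m,\qquad [k,m]=(\ta-a_2)k+\sigma l-\rho m,\\
[l,m]=\ts k+(\tau+a_2)l-\tro m .
\end{gathered}
\end{equation}
A quantity $f$ has weight $n$ if a boost $k\to\beta k$, $l\to l/\beta$ multiplies it by $\beta^n$. We then put $\delta_0f=k(f)-na_0f$, and similarly $\delta_1$ along $l$ and $\delta_2$ along $m$. The weights of $\sigma,\rho,\tau,\ta,\tro,\ts$ are $2,1,0,0,-1,-2$.

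Juxtaposition will denote the tensor product. Consider
\[
T=T_0\,ll+T_2\,(3mm-g)+T_3\,(km+mk)+T_4\,kk ,
\]
where $T_j$ has weight $2-j$. Since $k\times l=m$, $m\times l=l$ and $k\times m=k$, the coefficients of $DT$ are
\begin{equation}\label{tab}
\begin{aligned}
ll&:\ \ \delta_2T_0+\ta T_0+3\sigma T_2,\\
ml&:\ \ -\delta_1T_0+\delta_0T_2+\sigma T_3,\\
lm&:\ \ \tro T_0+2\delta_0T_2+3\rho T_2+2\sigma T_3,\\
kl&:\ \ -\ts T_0-\delta_2T_2-3\tau T_2-\rho T_3,\\
lk&:\ \ \delta_2T_2+3\ta T_2+\delta_0T_3+\rho T_3+\sigma T_4,\\
km&:\ \ -2\delta_1T_2-3\tro T_2-\delta_2T_3-2\tau T_3-\rho T_4,\\
mk&:\ \ -\delta_1T_2+(2\ta-\tau)T_3+\delta_0T_4,\\
kk&:\ \ -3\ts T_2-\delta_1T_3-2\tro T_3-\delta_2T_4-\tau T_4 .
\end{aligned}
\end{equation}
The $mm$ coefficient is fixed by $\tr DT=0$.

An algebraically special $S$ can be written with $A$ constant as
\begin{equation}\label{S}
\begin{aligned}
S&=A(3mm-g)+\psi(km+mk)+q\,kk,\\
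(S^2)_0&=A^2(3mm-g)+A\psi(km+mk)+(\psi^2-2Aq)\,kk .
\end{aligned}
\end{equation}
Then $\tr S^2=6A^2$. For type $D_t$, with unit timelike eigenvector $e_0$, we take a complex frame with $m=ie_0$ and $l=-\bar k$. All formulas remain valid, boosts become rotations, and $\ts=-\bar\sigma$.

The curvature forms of the connection are $\dd a-b\wedge c$, $\dd b-a\wedge b$ and $\dd c+a\wedge c$. In three dimensions they are determined by $S$ and $\lambda$. When $\rho=0$ this gives
\begin{align}
&\delta_1\sigma=\delta_0\tau,\qquad \delta_2\sigma=-(\tau+\ta)\sigma,\label{R1}\\
&\delta_2\tau+\tau^2+\sigma\ts=-\lambda-A,\label{R2}\\
&\delta_0\ts-\delta_1\ta=(\ta-\tau)\tro-\psi,\label{R3}\\
&\delta_0\tro-\delta_2\ta-\ta^2-\sigma\ts=\lambda+A,\label{R4}\\
&\delta_2\ts+(\tau+\ta)\ts-\delta_1\tro-\tro^2=q,\label{R5}\\
&\dd a(k,l)=\sigma\ts-\tau\ta-\lambda+2A,\qquad \dd a(k,m)=\sigma\tro,\qquad \dd a(l,m)=\tau\tro+\psi .\label{R6}
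\end{align}

\subsection{Eigenframes of type $I$}

Let $S=\sum s_i\,e_ie_i$, with distinct $s_i$ and a complex frame such that $e_i\cdot e_j=\delta_{ij}$. This covers both $I_{\mathbb R}$ and $I_{\mathbb C}$. Every formula for this frame stands also for its cyclic permutations. Put
\[
d_1=s_2-s_3,\qquad r_i=1/d_i,\qquad U=r_1+r_2+r_3 .
\]
From $\sum d_i=0$ we get
\begin{equation}\label{ids}
r_1r_2=-r_3(r_1+r_2),\qquad (r_1-r_2)(d_2-d_1)=-3-Ud_3 .
\end{equation}
Write $\nabla e_1=\omega^3\otimes e_2-\omega^2\otimes e_3$. Then $(\nabla S)_{12}=d_3\omega^3$, and the vanishing divergence of $S$ means that the frame components have the form
\[
d_1\omega^1=(t_1,w_3,-w_2),\qquad d_2\omega^2=(-w_3,t_2,w_1),\qquad d_3\omega^3=(w_2,-w_1,t_3).
\]
It follows that $C_{11}=\pm i(t_2-t_3)$ and $C_{12}=\pm iw_3$, and that
\begin{gather}
[e_1,e_2]=r_3(w_1e_2-w_2e_1)+(r_1t_1+r_2t_2)e_3,\qquad \operatorname{div}e_3=-(r_1+r_2)w_3,\label{brI}\\
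(\Box S)_{12}=d_3\operatorname{div}\omega^3+(d_1-d_2)\,\omega^1\!\cdot\omega^2,\qquad
(\Box S)_{11}=2d_2\,\omega^2\!\cdot\omega^2-2d_3\,\omega^3\!\cdot\omega^3 .\label{boxI}
\end{gather}
Finally, the curvature form $\dd\omega^3+\omega^1\wedge\omega^2$ has constant frame components.

\section{Solutions of the field equations}\label{sec:sol}

We now impose Eq.~\eqref{field} on each algebraic type. TMG is treated at the end.

\subsection{Types $III$ and $N$}\label{sec:III}

Here $A=0$. Apply \eqref{tab} to $S$. The symmetry of $C$ gives $\sigma\psi=0$ from the pair $(lm,ml)$. If $\psi\equiv0$, it gives $\sigma q=0$ from the pair $(kl,lk)$. Hence $\sigma=0$, and $C$ has the form of $T$ with
\begin{equation}\label{CIII}
C_0=0,\qquad C_2=-\rho\psi,\qquad C_3=-\delta_2\psi-2\tau\psi-\rho q .
\end{equation}
The $ml$ and $lm$ components of \eqref{field} read $\delta_0C_2=0$ and $2\delta_0C_2+3\rho C_2=0$, so $\rho^2\psi=0$. If $\psi\equiv0$, the $kl$ component reads $\rho^2q=0$. In both cases $\rho=0$, and the metric is Kundt.

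\subsection{Types $II$ and $D$}\label{sec:II}

Here $A\ne0$, and we take for $m$ the eigenvector of the simple eigenvalue, so that $\psi=0$. The symmetry of $C$ gives
\begin{equation}\label{Bi}
\rho=0,\qquad 3A(\tau+\ta)=-\sigma q,\qquad \delta_0q=-3A\tro ,
\end{equation}
and $C$ has the form of $T$ with
\begin{equation}\label{CII}
C_0=3A\sigma,\qquad C_2=-3A\tau,\qquad C_3=-3A\tro,\qquad C_4=-3A\ts-\delta_2q-\tau q .
\end{equation}
Using \eqref{R1} and \eqref{R2}, the $ll$, $lm$ and $kl$ components of \eqref{field} become
\begin{equation}\label{key}
\sigma(4\tau+\kappa)=0,\qquad 2\delta_0\tau+\sigma\tro=0,\qquad 6\tau^2+3\kappa\tau-6\sigma\ts=M+4A+3\lambda .
\end{equation}
As $DC$ is symmetric and traceless, only the $km$ and $kk$ components remain.

\begin{itemize}
\item {\bf Geodesic case}, $\sigma=0$. By the last equation in \eqref{key}, $\tau$ is constant. Together with \eqref{R2} this gives
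\begin{equation}\label{bg}
\lambda=-\tau^2-A,\qquad M+A=9\tau^2+3\kappa\tau,\qquad\text{that is}\qquad 3A=17\tau^2+6\kappa\tau-2\xi .
\end{equation}
If $k$ is real, the metric is Kundt. For type $D_t$ we also have $\ts=\tro=0$ and $\ta=-\tau$. Then $e_0$ is a Killing vector of constant twist, and
\begin{equation}\label{Dt}
\dd s^2=-(\dd x^0+2\tau\mathcal A)^2+\dd s_2^2 ,
\end{equation}
where $\dd s_2^2$ has Gaussian curvature $-4\tau^2-3A$ and area form $\dd\mathcal A$. This is the timelike biaxially squashed geometry. It has $C=-3\tau S$, so it is a solution when \eqref{trace} and \eqref{bg} hold.

\item {\bf Non-geodesic case}, $\sigma\ne0$. Now \eqref{key} and \eqref{R2} give
\begin{equation}\label{ng}
\tau=-\kappa/4,\qquad \tro=0,\qquad \sigma\ts=-\tau^2-\lambda-A,\qquad M=3\lambda+2A .
\end{equation}
In particular $\tau$ and $\sigma\ts$ are constant, and $\delta_1\sigma=0$ by \eqref{R1}.

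$\star$ {\it Type $D$.} Here $q=0$ and $\ta=-\tau$. If $\ts=0$, the exchange $(k,l,m)\to(l,k,-m)$ leads back to the geodesic case. Let $\ts\ne0$. Eq.~\eqref{R1} gives $\delta_2\sigma=0$, and Eq.~\eqref{R3} gives $\delta_0\ts=0$, hence $\delta_0\sigma=0$. In a frame where $\sigma$ is constant we therefore have $a=0$, and \eqref{R6} gives $\lambda=A/2$. With \eqref{ng} and \eqref{trace} we obtain
\begin{equation}\label{Dx}
\begin{gathered}
{}[k,l]=-2\tau m,\qquad [k,m]=-\tau k+\sigma l,\qquad [l,m]=\ts k+\tau l,\\
\tau=-\frac\kappa4,\qquad \sigma\ts=-\tau^2-\frac{2\xi}5\ne0,\qquad A=\frac{4\xi}{15},\qquad \Lambda=\frac\xi5 .
\end{gathered}
\end{equation}
Conversely, these brackets define a Lie algebra and satisfy \eqref{R1}--\eqref{R6}. The $km$ equation is trivial, and both sides of the $kk$ equation equal $12A\tau\ts$. The $D_t$ form exists when $\sigma\ts<0$.

$\star$ {\it Type $II$.} Boost to $q=\pm1$. Then $a_0=0$ by \eqref{Bi}. Put
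\[
s=\tfrac12(\tau+\ta)=-\frac{\sigma q}{6A}\ne0 .
\]
Eqs.~\eqref{R4} and \eqref{ng} give $m(s)=2s(\tau-s)$. Since $s$ is a constant multiple of $\sigma$, comparison with $\delta_2\sigma=-2s\sigma$ yields $a_2=\tau$. The second equation in \eqref{R6} now reads $\sigma a_1=0$. So $a_1=0$, and $\delta_1\sigma=0$ gives $l(s)=0$.

As $\sigma\ts$ is constant, $\delta_2\ts=2s\ts$. Eq.~\eqref{R5} becomes $q=4s\ts$, that is $\sigma\ts=-3A/2\ne0$. Eq.~\eqref{R3} gives $k(\ts)=0$, hence $k(s)=0$. Applying $[k,l]=2(s-\tau)m$ to $s$, we find $s(s-\tau)^2=0$. Thus $s=\tau$, and
\begin{equation}\label{II}
\begin{gathered}
{}[k,l]=0,\qquad [k,m]=-\frac{6A\tau}{q}\,l,\qquad [l,m]=\frac{q}{4\tau}\,k+2\tau l,\\
\tau=-\frac\kappa4\ne0,\qquad \lambda=\frac A2-\tau^2,\qquad 4\xi=15A-14\tau^2 ,
\end{gathered}
\end{equation}
with $\Lambda$ fixed by \eqref{trace}. Conversely, these brackets define a Lie algebra and satisfy \eqref{R1}--\eqref{R6}. The $km$ equation is trivial. The $kk$ equation is $9A\tau\ts+\tau C_4=(M-2A)q$, and both sides equal $3\lambda q$. This solution does not exist in NMG.
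\end{itemize}

\subsection{Type $I$}\label{sec:I}

Assume that the four scalars of the theorem are constant. The quantities $\tr C=0$, $\tr SC$ and $\tr S^2C$ determine the $C_{ii}$ through a Vandermonde matrix. Hence the $C_{ii}$ are constant, and $t_i=t+\mathrm{const}$ for a single function $t$. We shall show that $(t,w_1,w_2,w_3)$ can take only finitely many values.

Let $\partial_i$ be the derivative along $e_i$. We write $\simeq$ for equality up to a polynomial of degree at most one in $(t,w_i)$ with constant coefficients. By \eqref{ids} and \eqref{brI}, the three components of $\dd\omega^3+\omega^1\wedge\omega^2$ give
\begin{align*}
\partial_1w_1+\partial_2w_2&\simeq r_3(w_1^2+w_2^2)-(r_1+r_2)(2t^2+w_3^2),\\
\partial_3w_1+\partial_2t&\simeq(2r_1+r_2)w_1w_3+(U+r_1+r_2)\,tw_2,\\
\partial_3w_2-\partial_1t&\simeq(2r_2+r_1)w_2w_3-(U+r_1+r_2)\,tw_1 .
\end{align*}
By \eqref{box}, the field equation implies $\Box S\simeq0$. With \eqref{boxI} this reads
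\begin{gather}
\partial_1w_2-\partial_2w_1+\partial_3t\simeq2(r_2-r_1)w_1w_2+(r_1+r_2)\,tw_3,\nonumber\\
r_1(t^2+w_2^2+w_3^2)\simeq r_2(t^2+w_3^2+w_1^2)\simeq r_3(t^2+w_1^2+w_2^2).\label{quad}
\end{gather}
The four differential equations and their cyclic permutations determine all twelve first derivatives:
\begin{equation}\label{flow}
\begin{aligned}
\partial_3t&\simeq2(U+r_3)\,tw_3,\\
\partial_3w_1&\simeq(2r_1+r_2)w_1w_3-(2r_2+r_3)\,tw_2,\\
\partial_3w_2&\simeq(2r_2+r_1)w_2w_3+(2r_1+r_3)\,tw_1,\\
\partial_3w_3&\simeq(r_1+r_2)w_3^2-r_3(w_1^2+w_2^2+2t^2).
\end{aligned}
\end{equation}

The functions $(t,w_i)$ thus satisfy the two quadratic equations \eqref{quad}. They also satisfy the six equations of degree at most three obtained by differentiating \eqref{quad} with \eqref{flow}. If these equations had infinitely many solutions in $\mathbb C^4$, their zero set would have a point at infinity. The quadratic parts of the first two and the cubic parts of the other six would then have a common zero $(t,w_i)\ne0$. We show that there is none.

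At such a zero, let $N$ be the common value of the three forms in \eqref{quad}. Equivalently,
\begin{equation}\label{ni}
n_i:=w_i^2+\tfrac12t^2=-d_iN .
\end{equation}
Let $2G_i$ be the cubic part of $\partial_3n_i$. Then $\sum G_i=0$ and $d_2G_1=d_1G_2$. From \eqref{flow} and \eqref{ni},
\begin{align*}
G_1&=-(2r_2+r_3)\,tw_1w_2+w_3\big[(2r_3+\tfrac12r_2)t^2-(2+d_1r_2)N\big],\\
G_2&=(2r_1+r_3)\,tw_1w_2+w_3\big[(2r_3+\tfrac12r_1)t^2-(2+d_2r_1)N\big],\\
G_3&=w_3\big[(r_3+\tfrac12r_1+\tfrac12r_2)t^2+(1+d_1r_2+d_2r_1)N\big].
\end{align*}
The two conditions become
\begin{align}
2(r_1-r_2)\,tw_1w_2+w_3\big[(U+4r_3)t^2-3N\big]&=0,\label{c1}\\
3\,tw_1w_2-(d_2-d_1)\,w_3\,(2r_3t^2-N)&=0 .\label{c2}
\end{align}
Eliminating $tw_1w_2$ and using \eqref{ids}, we obtain
\begin{equation}\label{c3}
w_3\,(Ut^2+3N-2Ud_3N)=0 .
\end{equation}

If $t=0$, then \eqref{c1} gives $Nw_i=0$ for every $i$, and \eqref{ni} forces $w_i=0$. So we may scale to $t=1$, and then $\sum w_i^2=-3/2$. By \eqref{c2}, if one $w_i$ vanishes then so does a second one. Two cases remain.
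\begin{itemize}
\item Exactly one is non-zero, say $w_3$. By \eqref{ni}, $d_1=d_2=d$ and $N=-1/(2d)$. Hence $d_3=-2d$ and $U=3/(2d)$. The bracket in \eqref{c3} equals $-3/d\ne0$, a contradiction.
\item All three are non-zero. Summing the three brackets in \eqref{c3} gives $U+3N=0$. Then $UN=0$, so $U=N=0$ and $w_i^2=-1/2$. By \eqref{ids}, $(d_2-d_1)^2=-3d_1d_2$, hence $d_3^2=d_1d_2$. Squaring the two terms of \eqref{c2} gives $9/4=6$, a contradiction.
\end{itemize}

The continuous functions $t$ and $w_i$ take finitely many values, so they are locally constant. By \eqref{brI} the frame has constant structure functions. So does the real frame of which it is a constant linear combination, and the metric is locally homogeneous. This proves (b).

\subsection{Topologically massive gravity}

Let $C=-\mu S$, with $\tr S^2$ and $\tr S^3$ constant. For type $I$, the scalars $\tr SC$ and $\tr S^2C$ are constant, and $D^2S=\mu^2S$ gives $\Box S\simeq0$. So section \ref{sec:I} applies. For $A=0$, Eq.~\eqref{CIII} gives $\rho=0$. For $A\ne0$, Eq.~\eqref{CII} gives $\sigma=0$ and $\tau=\mu/3$. An algebraically special solution is therefore \eqref{Dt}, or has the CSI form \eqref{kundt} derived below. These are the solutions of \cite{CPS1,CPS2}.

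\section{Kundt geometries}\label{sec:K}

It remains to solve the case where $k$ is real, $\sigma=\rho=0$, and either $A=0$ or $\tau$ is constant. Since $\sigma=\rho=0$, the value of $\tau$ does not change under null rotations about $k$, so we need not keep the eigenframe.

\subsection{Coordinate representation of the metrics}

A Kundt metric has the local form $\dd x^2-2\dd u\,(\dd v+H\dd u+W\dd x)$, and $\partial_v$ is a Ricci eigenvector exactly when $W=vW_1(u,x)+W_0(u,x)$ \cite{CHP,Ch}. Substitute $v\to\phi^2v+F$, with $2\phi_x=-W_1\phi$ and $F_x+W_1F+W_0=0$. With a new function $H$, the metric becomes
\[
\dd s^2=\dd x^2-2\phi^2\,\dd u\,(\dd v+H\dd u).
\]
Take $k=\phi^{-1}\partial_v$, $l=\phi^{-1}(\partial_u-H\partial_v)$ and $m=\partial_x$, with the sign of $x$ fixed by the orientation. A prime will denote $\partial_x$. By \eqref{br}, the only non-zero connection coefficients are
\[
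\tau=\ta=\phi'/\phi,\qquad \ts=H',\qquad a_1=H_v/\phi-\phi_u/\phi^2 .
\]
Eq.~\eqref{R2} gives $\phi''=-(\lambda+A)\phi$.

We can make $\phi$ independent of $u$. If $A\neq0$, then $\phi=c(u)e^{\tau x}$. If $A=0$, then $\phi=c(u)\phi_0(x+G(u))$ on an open dense set. A rescaling of $v$ removes $c$. A translation of $x$ removes $G$, and the resulting $\dd u\,\dd x$ term is absorbed by a shift of $v$.

The first equation in \eqref{R6} now fixes $H_{vv}$, and we arrive at
\begin{equation}\label{kundt}
\dd s^2=\dd x^2-2\phi^2\,\dd u\,(\dd v+H\dd u),\qquad
H=\tfrac12(3A\phi^2-\epsilon)v^2+v\,h(u,x)+\frac{Y(u,x)}{\phi},
\end{equation}
where $\epsilon=\phi'^2+(\lambda+A)\phi^2$ is constant. There are two families, both subject to \eqref{trace} with $\tr S^2=6A^2$:
\begin{itemize}
\item {\bf Types $III$, $N$, $O$}: $A=0$, and $\phi(x)$ is any non-vanishing solution of $\phi''=-\lambda\phi$.
\item {\bf Types $II$, $D_s$}: $A\ne0$, $\phi=e^{\tau x}$, $\epsilon=0$, and \eqref{bg} holds.
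\end{itemize}

These metrics are CSI for arbitrary $h$ and $Y$. Indeed, by \cite{CHP} (see also \cite{Ch}), a metric $\dd x^2+2\dd u\,(\dd\hat v+\hat H\dd u+\hat vW_1\dd x)$ is CSI if $\hat H_{\hat v\hat v}=c_1+W_1^2/4$ and $W_1'-W_1^2/2=2c_2$, with $c_1$, $c_2$ and $(c_1-c_2)W_1$ constant. Setting $\hat v=-\phi^2v$ gives this form with $W_1=-2\tau$, $c_1=\lambda-2A$ and $c_2=\lambda+A$, and $A\tau$ is constant.

\subsection{Integration of the field equations}

Write $T=(T_2,X,Z)$ for a tensor with $T_0=0$, constant $T_2$, $T_3=X/\phi^2$ and $T_4=Z/\phi$. On divergence-free tensors of this form, \eqref{tab} reduces to
\begin{equation}\label{DK}
D(T_2,X,Z)=\Big(-3\tau T_2,\ -X',\ -Z'-3T_2\phi H'-\phi^{-2}(X_u-HX_v+H_vX)\Big).
\end{equation}
Eqs.~\eqref{R3} and \eqref{R5} give $\psi=-H_v'/\phi$ and $q=H''+2\tau H'$. Hence $S=(A,X_S,Z_S)$, with
\[
X_S=\chi-6A\tau\phi^3v,\qquad \chi:=-\phi h',\qquad Z_S|_{v=0}=Q:=Y''+(\lambda+A)Y .
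\]

The $T_2$ component of \eqref{field} is trivial for $A=0$, and is \eqref{bg} otherwise. The $T_3$ component is $X_S''+\kappa X_S'-(M+A)X_S=0$. Its term linear in $v$ vanishes by \eqref{bg}, which leaves
\begin{equation}\label{chi}
\chi''+\kappa\chi'-(M+A)\chi=0,\qquad \chi=-\phi h' .
\end{equation}

The left-hand side of \eqref{GMG} is divergence-free for any metric. Once only its $kk$ component survives, the pair $(km,mk)$ in \eqref{tab} shows that this component does not depend on $v$. We may therefore evaluate it at $v=0$. There, two applications of \eqref{DK} give
\begin{align*}
Z_C&=-Q'-3A(Y'+\tau Y)-\phi^{-2}(\partial_u+h)\chi,\\
Z_{DC}&=-Z_C'+9A\tau(Y'+\tau Y)+\phi^{-2}(\partial_u+h)\chi' .
\end{align*}
By \eqref{S}, the last field equation is $Z_{DC}=\kappa Z_C+(M-2A)Q+\chi^2/\phi^3$. Using $h'=-\chi/\phi$, and $Q=Y''-\tau^2Y$ when $A\neq0$, it becomes
\begin{equation}\label{Y}
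\begin{gathered}
\Pi(\partial_x)\,Y=\frac{2\chi^2}{\phi^3}-\frac1{\phi^2}(\partial_u+h)\big[2\chi'+(\kappa-2\tau)\chi\big],\\
\Pi(z):=(z^2+\lambda+A)(z^2+\kappa z-M)+A(z+\tau)(5z+3\kappa+7\tau).
\end{gathered}
\end{equation}

Eqs.~\eqref{chi} and \eqref{Y} are thus necessary and sufficient. Together with section \ref{sec:sol}, this gives the list in (a). Every curvature scalar is locally constant on an open dense set, and hence constant. This completes the proof of the theorem.

The operator $\Pi(\partial_x)$ has constant coefficients in both families, so the general solution follows by quadratures for all couplings, resonant ones included. One solves \eqref{chi} with coefficients that are arbitrary functions of $u$, and integrates $h'=-\chi/\phi$. If $J$ is the right-hand side of \eqref{Y}, then
\[
Y=\sum_{j=0}^3c_j(u)\,E^{(j)}(x)+\int_{x_0}^xE(x-y)\,J(u,y)\,\dd y ,
\]
where the $c_j$ are arbitrary and $E$ solves $\Pi(\partial_x)E=0$ with $E=E'=E''=0$, $E'''=1$ at $x=0$.

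For example, take $A\ne0$ and put $\beta=-\kappa-4\tau$. If the roots $z_j$ of $\Pi$ are simple and the denominators below are non-zero, we have the elementary solution
\[
h=c(u)e^{\beta x},\qquad
Y=\frac{\beta(3\beta-4\tau)\,c^2}{\Pi(2\beta-\tau)}\,e^{(2\beta-\tau)x}
+\frac{\beta(\beta-4\tau)\,\dot c}{\Pi(\beta-\tau)}\,e^{(\beta-\tau)x}+\sum_jc_j(u)e^{z_jx}.
\]
The VSI solutions of \cite{SS} are the case $\lambda=A=0$, with $\phi=1$ or $\phi=x$.

\subsection{Inhomogeneous solutions and type $D$}

Let $A\ne0$. The null rotation that removes $\psi$ replaces $q$ by
\begin{equation}\label{qhat}
\hat q=q-\frac{\psi^2}{3A}=v\,(h''-2\tau h')+\frac{Y''-\tau^2Y}{\phi}-\frac{h'^2}{3A\phi^2}.
\end{equation}
In the resulting eigenframe $\ta=-\tau$. If moreover $a_0=0$, Eq.~\eqref{R6} gives
\begin{equation}\label{a1}
k(a_1)=2\tau^2+3A-2\tau a_2 .
\end{equation}
When the boost is fixed by the curvature, $a_1$ is an invariant. The metric can then be locally homogeneous only if the right-hand side vanishes.

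\begin{itemize}
\item {\bf Type $II$.} Take $h=0$ and $Y=e^{zx}$, where $z\ne\pm\tau$ is a real root of $\Pi$. Boosting to $\hat q=\pm1$ gives $a_0=0$ and $2a_2=z-\tau$. The solution is therefore inhomogeneous unless $\tau z=3\tau^2+3A$. It is not VSI, since $\tr S^2=6A^2$. For $\kappa=0$ and $\tau\neq0$, the exceptional case requires $3A=(-5\pm\sqrt5)\tau^2$, in agreement with the two homogeneous type $II$ solutions of NMG in \cite{SS}.

\item {\bf Type $D_s$.} The condition $\hat q=0$ gives $h=c_1(u)+c_2(u)e^{2\tau x}$, or $h=c_1(u)+c_2(u)x$ if $\tau=0$. The function $c_2$ is removed by $v\to v+F(u)$, or by $x\to x+G(u)$, $v\to v+x\dot G$ if $\tau=0$. The function $c_1$ is removed by $u\to f(u)$, $v\to v/\dot f$. Then \eqref{qhat} and \eqref{Y} reduce to
\[
Y''=\tau^2Y,\qquad (\kappa+4\tau)(Y'+\tau Y)=0 .
\]
In the eigenframe $\delta_0\ts=\delta_2\ts=0$, by \eqref{R3} and \eqref{R5}. Comparing $C_4=-3A\ts$ with $Z_C$ gives $\ts=(Y'+\tau Y)/\phi$.

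If $\ts=0$, then $m$ is a Killing vector and the metric is the spacelike biaxially squashed counterpart of \eqref{Dt}. Otherwise \eqref{bg} and \eqref{trace} give
\begin{equation}\label{DKundt}
\begin{gathered}
h=0,\qquad Y''=\tau^2Y,\qquad Y'+\tau Y\ne0,\\
\tau=-\frac\kappa4,\qquad 3A=-7\tau^2-2\xi,\qquad \Lambda=\xi+4\tau^2+\frac{5\tau^4}{\xi}.
\end{gathered}
\end{equation}
Boosting to $\ts=\pm1$ gives $a_0=a_2=0$, and \eqref{a1} reads $k(a_1)=-5\tau^2-2\xi$. These solutions are inhomogeneous whenever $2\xi\ne-5\tau^2$.
\end{itemize}

For NMG, \eqref{DKundt} has $\Lambda=\xi$ and includes
\[
\dd s^2=\dd x^2-2\,\dd u\,\dd v+2\big(\xi v^2-\alpha(u)\,x\big)\dd u^2,\qquad C=2\xi\,\alpha(u)\,\dd u^2 .
\]
This metric lies in the Kundt class of \cite{Ch}, and curvature homogeneous metrics of this kind were studied in \cite{BD,BCG}. It is absent from the type $D$ list of \cite{AAD}. There type $D_s$ is obtained by continuation from $D_t$, which cannot produce $\sigma=0\ne\ts$.

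\section{Discussion and conclusion}

The CSI solutions of NMG and GMG consist of the homogeneous type $I$ geometries, the three homogeneous geometries \eqref{Dt}, \eqref{Dx}, \eqref{II}, and the Kundt metrics \eqref{kundt} obeying \eqref{chi} and \eqref{Y}. Four scalars decide whether a solution belongs to this list. For an algebraically special solution, $R$ alone decides it.

Part (a) is a counterpart, at constant $R$, of the Goldberg--Sachs theorem of \cite{NT}. Its conclusion fails in the fourth order theories only for the homogeneous geometries \eqref{Dx} and \eqref{II}, each of which needs one relation between the couplings. In another respect these theories are more rigid than TMG, which has algebraically special solutions of constant $R$ that are not CSI \cite{CPS2,Ch}.

The type $D$ question of \cite{SS} is settled for constant $R$. Besides the biaxially squashed geometries there are exactly two families. The first is \eqref{Dx}, at $\Lambda=\xi/5$, whose members occur in \cite{SS} and, for NMG, in \cite{AAD}. Its frame is fixed by $S$ and $C$ up to finitely many choices, so it has only three Killing vectors and is not biaxially squashed. The second is the Kundt family \eqref{DKundt}, which is generically inhomogeneous.

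Two questions remain open here. The hypothesis on $R$ in (a) cannot be dropped, as the type $D$ black holes at $\Lambda=\xi$ show \cite{BHT,OTT}, and we have not classified algebraically special solutions with variable $R$. For type $I$ in NMG and GMG, we do not know whether constant Ricci eigenvalues already imply homogeneity without the conditions on $\tr SC$ and $\tr S^2C$.

\end{document}
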